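\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\let\rho=\varrho
\newcommand{\qed}{\hfill$\Box$\par\medskip\par\relax}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\A}{{\mathfrak A}}
\newcommand{\om}{\text{\boldmath ${\omega}$}}
\newcommand{\PA}{{\mathbf P}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\Po}{{\mathtt P}_{\omega}}
\newcommand{\Eo}{{\mathtt E}_{\omega}}
\newcommand{\I}{{\mathbf 1}}
\newcommand{\lf}{\lfloor}
\newcommand{\rf}{\rfloor}

\allowdisplaybreaks

\newtheorem{theo}{Theorem}[section]
\newtheorem{lmm}[theo]{Lemma}
\newtheorem{df}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

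\title{A short proof of the shape and local growth theorems for
branching random walks in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Comets and Popov showed that a branching random walk without deaths, in a
finitely dependent random environment on $\Z^d$, has a convex limit shape, and
that its local and total population sizes are governed by a concave growth
exponent. We give a short, self-contained proof of these theorems under the
original hypotheses. One family of penalized passage times yields both the
shape and the exponent. The exponential growth of the population follows from
Jensen's inequality and a comparison of two Green functions.
\\[.3cm]{\bf Short Title:} A short proof of local growth
\\[.3cm]{\bf Keywords:} branching random walk, random environment, shape
theorem, growth exponent, Green function
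\\[.3cm]{\bf AMS 2020 subject classifications:} Primary 60K37;
secondary 60J80
\end{abstract}

\section{Introduction and results}
\label{s_intro}

Attach to each site of $\Z^d$ a random rule, which tells a particle standing
there how many children to have and where to put them. Draw the rules once,
and let a population develop from a single ancestor. If every particle has at
least one child, the population lives forever, and one would like to know
where it is at time~$n$ and how large it is there.

Comets and Popov introduced this model in~\cite{CP1} and answered both
questions in~\cite{CP}: the number of particles near~$na$ is
$\exp(n\beta(a)+o(n))$ wherever a certain nonrandom concave function~$\beta$
is positive. For homogeneous branching random walks, results of this kind go
back to Biggins~\cite{Big}. Recurrence in an i.i.d.\ environment is treated
in~\cite{CP1,Mu}, and growth rates for a directed model and for space-time
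environments in~\cite{BGK,CY}. For the \emph{mean} number of particles there
is a general theory of point-to-point free energies~\cite{RS}. It requires
finite, integrable potentials, so it does not cover the present model, in
which a long jump may be forbidden at some sites and extremely unlikely at
others. We know of no proof of the theorems below other than the original one.

Our purpose is to give a simpler proof. It departs from that of~\cite{CP} at
three points.

\smallskip
\emph{The growth exponent.} Because of forbidden jumps, the logarithm of the
mean number of particles can be~$-\infty$. In~\cite{CP} this is handled by a
preliminary shape theorem and by reworking a proof of the subadditive ergodic
theorem. We let the travel time vary, at a price. The resulting passage times
are Lipschitz, Kingman's theorem applies to them directly, and concavity is
automatic. The penalization is due to Varadhan~\cite{Var}, who used it for
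quenched large deviations. Here the same family of passage times also gives
the set of reachable sites.

\smallskip
\emph{Positivity of $\sup\beta$.} Comets and Popov single this out as one of
their hardest results. They separate the recurrent and transient cases, reduce
to binary branching, bound a no-return probability by constructing ``recurrent
seeds'' in three situations, and then count the bifurcations along a line of
descent. We replace all of this by one observation. Changing the environment
near~$x$ changes the Green function at~$x$ by a bounded factor, so on average
a random walk spends a positive fraction of its time at branching sites.
Jensen's inequality then gives exponential growth. This is the main new step.
Averaging with Green function weights is an idea of Kalikow~\cite{Kal}, and
our comparison lemma is a variant of the one-site estimate of
Sabot~\cite[Lemma~1]{Sab}.

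\smallskip
\emph{From the mean to the population.} From~\cite{CP} we keep the idea of
embedding a branching process along a ray, and that of moving sideways to find
fresh environment. A second moment computation and L\'evy's zero-one law take
the place of the limit theorems for branching processes in random environment
and of the restart construction.

\smallskip
No result of~\cite{CP1,CP} is used. Apart from textbook facts, the only input
is Kingman's theorem.

\medskip

{\bf The model.}
The notation is that of~\cite{CP}. Write $\|\cdot\|$ for the $\ell_1$-norm and
$\K_n=\{x\in\Z^d:\|x\|\leq n\}$. The possible jumps form a finite set
$\A\subset\Z^d$ containing the unit vectors $\pm e_1,\ldots,\pm e_d$, and
$L_0=\max_{y\in\A}\|y\|$. Let~$\V$ be the set of $v\in\Z_+^{\A}$ with
$|v|:=\sum_y v_y\geq 1$. The environment $\om=(\omega_x,x\in\Z^d)$ is a
stationary ergodic field of probability measures on~$\V$, with law~$\IP$ and
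expectation~$\IE$. Given~$\om$, in each unit of time every particle is
replaced by its children, independently of everything else: a particle at~$x$
draws~$v$ from~$\omega_x$ and puts $v_y$ children at $x+y$, for each $y\in\A$.

When the ancestor is at~$x$, there are $\eta^x_n(y)$ particles at~$y$ at
time~$n$, and $\ZZ^x_n$ particles in all. The quenched law and expectation are
$\Po^x$ and $\Eo^x$, and $\PA^x=\IE\Po^x$ is the annealed law. Superscripts
are dropped when the starting point is clear. The following five conditions,
which are those of~\cite{CP}, are in force throughout.

\medskip\noindent
{\bf Condition I.} For some $\rho\in\N$, the restrictions of~$\om$ to any two
sets at distance at least~$\rho$ from each other are independent.

\medskip\noindent
{\bf Condition B.} $\IP[\omega_0(|v|\geq 2)>0]>0$.

\medskip\noindent
{\bf Condition UE.} For some $\eps_0>0$, $\IP$-a.s.\
$\omega_0(v_e\geq 1)\geq\eps_0$ for all unit vectors~$e$.

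\medskip\noindent
{\bf Condition D.} For some $D_0<\infty$, $\IP$-a.s.\
$\sum_v|v|\omega_0(v)\leq D_0$.

\medskip\noindent
{\bf Condition A.} For some $w\in\A$ with $\|w\|$ even,
$\IP[\omega_0(v_w\geq 1)>0]>0$.

\medskip\noindent
{\bf Statement of the results.}

\begin{df}
The branching random walk is recurrent in the environment~$\om$ if,
$\Po^0$-a.s., the origin is occupied at infinitely many times. If not, it is
transient.
\end{df}

The five statements below are Theorems~1.4--1.7 and~1.9 of~\cite{CP}. The
interior of a set~$A$ is denoted by~$A^o$. We begin with the sites that can be
reached.

\begin{theo}
\label{t_reach}
There is a compact convex set $F\subset\R^d$ such that, for every
$\eps\in(0,1)$, for $\IP$-almost all~$\om$ and all large~$n$,
\begin{align}
 &\Po[\eta^0_n(x)=0\text{ for all }x\in\Z^d\setminus(1+\eps)nF]=1,
 \label{reach_out}\\
 &\Po[\eta^0_n(x)=0]<1\quad\text{for all }x\in\Z^d\cap(1-\eps)nF.
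 \label{reach_in}
\end{align}
\end{theo}

Inside this shape, the mean number of particles has a growth exponent.

\begin{theo}
\label{t_mean}
There is a continuous concave function $\beta:F^o\to\R$ such that, for every
closed $G\subset F^o$,
\[
 \lim_{n\to\infty}\max_{x\in nG\cap\Z^d}
 \big|n^{-1}\ln\Eo\eta^0_n(x)-\beta(x/n)\big|=0\qquad\IP\text{-a.s.}
\]
\end{theo}

\begin{theo}
\label{t_rec}
For $\IP$-almost all~$\om$, the branching random walk is recurrent if
$\beta(0)>0$ and transient if $\beta(0)\leq 0$.
\end{theo}

The central result says that on the interior of
$B=\{a\in F^o:\beta(a)\geq 0\}$ the same exponent describes the population
itself.

\begin{theo}
\label{t_local}
For every closed $G\subset B^o$,
\[
 \lim_{n\to\infty}\max_{x\in nG\cap\Z^d}
 \big|n^{-1}\ln\eta^0_n(x)-\beta(x/n)\big|=0\qquad\PA\text{-a.s.}
\]
\end{theo}

\begin{theo}
\label{t_total}
The number $\beta^*=\sup_{a\in F^o}\beta(a)$ is strictly positive, and
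$n^{-1}\ln\ZZ^0_n\to\beta^*$ $\PA$-a.s.
\end{theo}

\begin{rem}
{\rm The proof also gives an explicit bound:
\[
 \beta^*\geq\Big(1+|\K_\rho|\,(2D_0/\eps_0)^{2\rho+L_0}\Big)^{-2}\,
 \IE\ln\Eo\ZZ^0_1 .
\]}
\end{rem}

\section{Proofs}
\label{s_proofs}

Section~\ref{s_passage} introduces the passage times, and
Section~\ref{s_mean} derives Theorems~\ref{t_reach} and~\ref{t_mean} from
them. We show that $\beta^*>0$ in Section~\ref{s_positive} and prove
Theorem~\ref{t_local} in Section~\ref{s_local}. The two remaining theorems
follow in Section~\ref{s_last}.

We work with sequences of sites~$x_n$ such that $x_n/n$ converges. The
exceptional null sets never depend on the sequence. Since a subsequence can be
completed to a full sequence with the same limit, such statements also hold
along subsequences. By compactness and the continuity of~$\beta$, convergence
along all these sequences implies the uniform convergence required in
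Theorems~\ref{t_mean} and~\ref{t_local}.

\subsection{Penalized passage times}
\label{s_passage}

Following a nearest-neighbor path and using Condition~UE, we see that
\begin{equation}
\label{ue}
 \Po[\eta^x_k(y)\geq 1]\geq\eps_0^k
 \qquad\text{if $k-\|x-y\|$ is nonnegative and even.}
\end{equation}
As in~\cite{CP}, one jump of even length removes the parity restriction.

\begin{lmm}
\label{l_bridge}
There is $c>0$ such that, for $\IP$-almost all~$\om$ and all large~$n$,
\[
 \Po[\eta^x_k(y)\geq 1]\geq c\eps_0^k
 \qquad\text{whenever $x\in\K_{L_0n}$ and $k\geq\|x-y\|+3\sqrt n$.}
\]
\end{lmm}

\noindent{\it Proof: }
Take~$w$ from Condition~A, and call a site~$u$ aperiodic if
$\omega_u(v_w\geq 1)\geq c$. For small $c\in(0,1]$ this has positive
probability. The sites $x+i\rho e_1$, $0\leq i\leq\sqrt n/\rho$, are aperiodic
independently of each other. By the Borel--Cantelli lemma, for large~$n$ every
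$x\in\K_{L_0n}$ is thus within distance~$\sqrt n$ of an aperiodic site~$u$.
If $k-\|x-y\|$ is even, use~(\ref{ue}). If it is odd, go to~$u$ in $\|x-u\|$
steps, jump to $u+w$, and use~(\ref{ue}) for the remaining steps.
\qed

Let $M(x,y)=\Eo\eta^x_1(y)$, so that $M^m(x,y)=\Eo\eta^x_m(y)$. Put
$\Lambda=\ln D_0$, $\kappa=\ln(D_0/\eps_0)$, and
\[
 \ell_m(x,y)=m\Lambda-\ln M^m(x,y)\in[0,\infty].
\]
We have $\ell_{m+k}(x,z)\leq\ell_m(x,y)+\ell_k(y,z)$, and~(\ref{ue}) gives
$\ell_{\|x-y\|}(x,y)\leq\kappa\|x-y\|$. From now on~$\delta$ is a rational
number in $[0,1]$. For real $t\geq 0$ define
\[
 T_\delta(t;x,y)=\min\big\{|m-t|+\delta\ell_m(x,y):\
 m\in\Z_+,\ \ell_m(x,y)<\infty\big\}.
\]
Then
\begin{equation}
\label{subadd}
 T_\delta(t+t';x,z)\leq T_\delta(t;x,y)+T_\delta(t';y,z).
\end{equation}
Since $T_\delta(0;x,y)\leq(1+\kappa)\|x-y\|$, it follows that
\begin{equation}
\label{lip}
 |T_\delta(t;x,y)-T_\delta(t';x',y')|
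 \leq|t-t'|+(1+\kappa)(\|x-x'\|+\|y-y'\|).
\end{equation}

We use Kingman's theorem~\cite{Kin} in the following form. If~$\vartheta$
preserves~$\IP$ and the integrable variables~$X_n$ satisfy
$0\leq X_{n+k}\leq X_n+X_k\circ\vartheta^n$, then $X_n/n$ converges a.s.\ and
in~$L^1$, and the limit has mean $\inf_n\IE X_n/n$.

\begin{lmm}
\label{l_shape}
There are nonrandom, convex, positively homogeneous, Lipschitz
functions~$\gamma_\delta$ on $[0,\infty)\times\R^d$ such that, for
$\IP$-almost all~$\om$,
\[
 n^{-1}T_\delta(t_n;0,x_n)\to\gamma_\delta(t,a)
 \qquad\text{whenever }(t_n,x_n)/n\to(t,a).
\]
Moreover, $\gamma_\delta\downarrow\gamma_0$ as $\delta\downarrow 0$.
\end{lmm}

\noindent{\it Proof: }
For $(t,x)\in\Z_+\times\Z^d$, apply Kingman's theorem to
$X_n=T_\delta(nt;0,nx)$. By~(\ref{lip}) the limit is invariant under all
shifts of~$\om$, so it is the constant
\begin{equation}
\label{inf}
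 \gamma_\delta(t,x)=\inf_{n\geq 1}n^{-1}\IE T_\delta(nt;0,nx).
\end{equation}
Being a limit, $\gamma_\delta$ is homogeneous under multiplication by positive
integers. It is subadditive by~(\ref{subadd}), and Lipschitz uniformly
in~$\delta$ by~(\ref{lip}). Extend it by homogeneity to rational points and by
continuity to all points; the extension is convex. The convergence along
arbitrary sequences follows from~(\ref{lip}), on approximating $(t,a)$ by
rational points. Finally, $T_\delta\downarrow T_0$ as $\delta\downarrow 0$.
Exchanging the infima over~$\delta$ and over~$n$ in~(\ref{inf}) gives
$\gamma_\delta\downarrow\gamma_0$ at integer points, and hence everywhere.
\qed

\subsection{Proof of Theorems~\ref{t_reach} and~\ref{t_mean}}
\label{s_mean}

For $a\in\R^d$ let
\[
 I(a)=\sup_{\delta>0}\frac{\gamma_\delta(1,a)}{\delta}\in[0,\infty],
 \qquad \beta(a)=\Lambda-I(a),
\]
and let $F=\{a:\gamma_0(0,a)\leq 1\}$.
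Note that $T_0(0;0,x)$ is the first time at which~$x$ can be occupied. It lies
between $\|x\|/L_0$ and $\|x\|$. So~$F$ is compact and convex, it lies in the
ball of radius~$L_0$, and $F^o=\{a:\gamma_0(0,a)<1\}$ contains~$0$. The
function~$I$ is convex, as a supremum of convex functions. It is infinite
outside~$F$, where $\gamma_\delta(1,a)\geq\gamma_0(0,a)-1>0$ for all~$\delta$.

Fix an environment for which Lemmas~\ref{l_bridge} and~\ref{l_shape} hold, and
let $x_n/n\to a\in\R^d$. Since $\delta\ell_n(0,x_n)\geq T_\delta(n;0,x_n)$ for
every $\delta>0$,
\begin{equation}
\label{upper}
 \liminf_{n\to\infty}n^{-1}\ell_n(0,x_n)\geq I(a).
\end{equation}
For the opposite bound, we arrive at~$x_n$ early and wait there.

\begin{lmm}
\label{l_wait}
If $s\in[0,1)$, $\delta>0$ and $\gamma_\delta(s,a)<1-s$, then
\[
 \limsup_{n\to\infty}n^{-1}\ell_n(0,x_n)
 \leq\delta^{-1}\gamma_\delta(s,a)+2\kappa(1-s).
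\]
\end{lmm}

\noindent{\it Proof: }
Let~$m$ attain the minimum in $T_\delta(sn;0,x_n)$. Both $|m-sn|$ and
$\delta\ell_m(0,x_n)$ are at most $n\gamma_\delta(s,a)+o(n)$. For large~$n$ we
therefore have $3\sqrt n\leq n-m\leq 2(1-s)n$, and also $x_n\in\K_{L_0n}$
because $\ell_m(0,x_n)<\infty$. Lemma~\ref{l_bridge} gives
$\ell_{n-m}(x_n,x_n)\leq 2\kappa(1-s)n-\ln c$. Add this to the bound on
$\ell_m(0,x_n)$.
\qed

\noindent{\it Proof of Theorem~\ref{t_mean}: }
Let $a\in F^o$. Then $\gamma_\delta(0,a)<1$ for some $\delta>0$, so
(\ref{upper}) and Lemma~\ref{l_wait} with $s=0$ show that $I(a)<\infty$.
Thus~$I$ is finite and convex on~$F^o$, hence continuous there.

Now take $s<1$ so close to~$1$ that $a/s\in F^o$. We have
$\gamma_\delta(s,a)=s\gamma_\delta(1,a/s)\leq\delta sI(a/s)$, which is less
than $1-s$ for small~$\delta$. By Lemma~\ref{l_wait},
\[
 \limsup_{n\to\infty}n^{-1}\ell_n(0,x_n)\leq sI(a/s)+2\kappa(1-s).
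\]
Let $s\uparrow 1$. With~(\ref{upper}), this gives
$n^{-1}\ln M^n(0,x_n)\to\beta(a)$.
\qed

\noindent{\it Proof of Theorem~\ref{t_reach}: }
Theorem~\ref{t_mean} with $G=(1-\eps)F$ gives~(\ref{reach_in}).
If~(\ref{reach_out}) fails infinitely often, then along a subsequence there
are $x_n\notin(1+\eps)nF$ with $T_0(0;0,x_n)\leq n$. As $\|x_n\|\leq L_0n$, we
may assume that $x_n/n\to a$. Then $\gamma_0(0,a)\geq 1+\eps$, whereas
Lemma~\ref{l_shape} gives $\gamma_0(0,a)\leq 1$.
\qed

We record one more consequence of~(\ref{upper}). The supremum of~$\beta$
over~$\R^d$ equals~$\beta^*$, because $\beta=-\infty$ outside~$F$ and
$\beta(sa)\geq s\beta(a)+(1-s)\beta(0)$ for $a\in F$, $s\in(0,1)$. If~$x_n$
maximizes $M^n(0,\cdot)$, then $\Eo\ZZ^0_n\leq|\K_{L_0n}|M^n(0,x_n)$.
Applying~(\ref{upper}) along subsequences on which $x_n/n$ converges, we get
\begin{equation}
\label{total_upper}
 \limsup_{n\to\infty}n^{-1}\ln\Eo\ZZ^0_n\leq\beta^*\qquad\IP\text{-a.s.}
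\end{equation}

\subsection{Exponential growth of the mean number of particles}
\label{s_positive}

Here we prove that $\beta^*>0$. Call a stochastic matrix~$p$ on~$\Z^d$
\emph{admissible} if its jumps lie in~$\A$ and $p(y,y+e)\geq\eps_0/D_0$ for
all sites~$y$ and unit vectors~$e$. Simple random walk is admissible, since
$2d\eps_0\leq D_0$. For $\lambda\in[1/2,1)$, the Green function of~$p$ is
$g=\sum_{i\geq 0}\lambda^ip^i$. Put
\[
 \theta=\frac{\eps_0}{2D_0},\qquad C=1+|\K_\rho|\,\theta^{-(2\rho+L_0)}.
\]
What matters is that~$C$ does not depend on~$\lambda$.

\begin{lmm}
\label{l_green}
Let $p,p'$ be admissible, with the same rows outside $x+\K_\rho$. Then their
Green functions satisfy $g(0,x)\leq Cg'(0,x)$.
\end{lmm}

\noindent{\it Proof: }
Let $f(y)=g(x,x)-g(y,x)$. Then $f(x)=0$, and $f\geq 0$ by the strong Markov
property. The equation $g(\cdot,x)=\I_{\{x\}}+\lambda pg(\cdot,x)$ gives
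$f+\I_{\{x\}}\geq\lambda pf$. Hence
$\theta f(y+e)\leq f(y)+\I_{\{x\}}(y)$ for every unit vector~$e$, and
following a shortest path from~$x$ we find $f(y)\leq\theta^{-\|y-x\|}$.

Now use the resolvent identity $g-g'=\lambda g'(p-p')g$. Since $p-p'$
annihilates constants, $(p-p')g(\cdot,x)=(p'-p)f$. This function vanishes
outside $x+\K_\rho$, and on that set it is at most
$p'f\leq\theta^{-(\rho+L_0)}$. So
\[
 g(0,x)\leq g'(0,x)+\theta^{-(\rho+L_0)}\sum_{u\in x+\K_\rho}g'(0,u).
\]
Finally, $g'(0,x)\geq\theta^{\rho}g'(0,u)$ for each~$u$ in the sum, as one
sees by appending a shortest path from~$u$ to~$x$.
\qed

Let $r(x)=\sum_yM(x,y)\in[1,D_0]$ be the mean number of children at~$x$, and
put $V(x)=\ln r(x)\geq 0$. By Condition~B, $\bar V:=\IE V(0)>0$. The matrix
$p(x,y)=M(x,y)/r(x)$ is admissible; let~$g$ be its Green function.
Let~$g_x$ be the Green function obtained when the rows of~$p$ in $x+\K_\rho$
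are replaced by those of simple random walk. By Condition~I, $g_x$ is
independent of~$V(x)$. Using Lemma~\ref{l_green} once in each direction, we
obtain
\begin{equation}
\label{decouple}
 \IE[g(0,x)V(x)]\geq C^{-1}\bar V\,\IE g_x(0,x)
 \geq C^{-2}\bar V\,\IE g(0,x).
\end{equation}

The quantity $\Eo\ZZ^0_n$ is the expectation of $\exp\sum_{i<n}V(\xi_i)$,
where~$\xi$ is the Markov chain with matrix~$p$ started at~$0$. By Jensen's
inequality,
\[
 u_n:=\IE\ln\Eo\ZZ^0_n\geq\sum_{i<n}\IE(p^iV)(0).
\]
Multiply by $\lambda^{n-1}$ and sum over~$n$. By~(\ref{decouple}), and since
$\sum_xg(0,x)=(1-\lambda)^{-1}$,
\[
 \sum_{n\geq 1}\lambda^{n-1}u_n
 \geq\frac{1}{1-\lambda}\sum_x\IE[g(0,x)V(x)]
 \geq\frac{C^{-2}\bar V}{(1-\lambda)^2}
 =C^{-2}\bar V\sum_{n\geq 1}n\lambda^{n-1}.
\]
Letting $\lambda\uparrow 1$ shows that $\limsup u_n/n\geq C^{-2}\bar V$. On
the other hand, $\limsup u_n/n\leq\beta^*$ by~(\ref{total_upper}) and Fatou's
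lemma, because $n^{-1}\ln\Eo\ZZ^0_n\leq\Lambda$. Therefore
\[
 \beta^*\geq C^{-2}\bar V>0.
\]

It follows that
\begin{equation}
\label{Bo}
 B^o=\{a\in F^o:\beta(a)>0\}.
\end{equation}
Indeed, the right-hand side is an open subset of~$B$. Conversely, fix~$a_*$
with $\beta(a_*)>0$. Every $a\in B^o$ is a convex combination, with positive
weights, of~$a_*$ and a point of~$B$, so $\beta(a)>0$ by concavity.

\subsection{Proof of Theorem~\ref{t_local}}
\label{s_local}

The process starts at the origin unless we say otherwise, and we write
$\eta_n$ for~$\eta^0_n$. By Markov's inequality and the Borel--Cantelli lemma,
a.s.\ for all large~$n$,
\begin{equation}
\label{markov}
 \eta_n(x)\leq n^{d+2}M^n(0,x)\qquad\text{for all }x\in\Z^d.
\end{equation}
With Theorem~\ref{t_mean}, this is the upper bound. For the lower bound we
first find many particles along a ray.

\begin{lmm}
\label{l_ray}
Let $b\in\Q^d\setminus\{0\}$ and $0<\eps<\beta(b)$. There is
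$\tau\in[1-\eps,1+\eps]$ such that the following event~$S$ has
$\PA$-probability one: for some sequence $(t_j,x_j)$ in $\Z_+\times\Z^d$,
\[
 (t_j,x_j)/j\to(\tau,b)\qquad\text{and}\qquad
 \liminf_{j\to\infty}j^{-1}\ln\eta_{t_j}(x_j)\geq\beta(b)-\eps.
\]
\end{lmm}

\noindent{\it Proof: }
The event~$S$ makes sense for any starting point. If it occurs for the progeny
of some particle, then it occurs for the whole process.

\smallskip\noindent
{\bf Step 1: one block.}
Note that $I(b)$ and~$\eps$ are both less than~$\Lambda$. Fix
$0<\delta\leq\eps/(1+\Lambda)^2$. Since $\gamma_\delta(1,b)\leq\delta I(b)$,
there is $N\in\N$ such that $z=Nb\in\Z^d$ and
$\IE T_\delta(N;0,z)<N\delta(I(b)+\delta)$. For $R\in\N$, define~$T^R$ like
$T_\delta(N;0,z)$, but with $M^m(0,z)$ replaced by $\Eo[\eta_m(z)\wedge R]$.
By~(\ref{ue}), $T^R\leq N+(1+\kappa)\|z\|$. As $R\to\infty$, $T^R$ decreases
to $T_\delta(N;0,z)$, so we can fix~$R$ with $\IE T^R<N\delta(I(b)+\delta)$.

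Let $m=m(\om)$ be the smallest minimizer in~$T^R$, and let
$\mu=\Eo[\eta_m(z)\wedge R]$. Because~$T^R$ is bounded, so are~$m$
and~$\ln\mu$, and they depend only on the environment in a fixed
ball~$\K_{L_1}$. Set $\tau=\IE m/N$ and $h=\IE\ln\mu/N$. Our choice of~$R$
gives
\[
 |\tau-1|+\delta(\tau\Lambda-h)\leq\delta(I(b)+\delta),
\]
and both terms on the left are nonnegative. Hence
$|\tau-1|\leq\delta(1+\Lambda)\leq\eps$, and
\[
 h\geq\tau\Lambda-I(b)-\delta
 \geq\beta(b)-\delta(1+\Lambda+\Lambda^2)\geq\beta(b)-\eps>0.
\]

\smallskip\noindent
{\bf Step 2: $S$ has positive probability.}
Start the process at a site~$x$. Let $m_j,\mu_j$ be the values of $m,\mu$ in
the environment seen from $x+jz$, and let $\Pi_j=\mu_0\cdots\mu_{j-1}$. These
variables depend only on the environment in the tube
\[
 \U_x=\bigcup_{j\geq 0}(x+jz+\K_{L_1}).
\]
As $z\neq 0$, the sequence $(m_j,\mu_j)$ is stationary and finitely dependent.
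So, $\IP$-a.s.,
\begin{equation}
\label{lln}
 j^{-1}(m_0+\cdots+m_{j-1})\to N\tau,\qquad j^{-1}\ln\Pi_j\to Nh>0.
\end{equation}

Mark the ancestor. Suppose that $Y_j$ particles are marked at $x+jz$ at time
$m_0+\cdots+m_{j-1}$. For each of them, mark its descendants that are at
$x+(j+1)z$ after $m_j$ more steps, keeping only~$R$ of them if there are more.
Under~$\Po^x$ these offspring numbers are independent, with mean~$\mu_j$ and
second moment at most~$R\mu_j$. Thus $W_j=Y_j/\Pi_j$ is a martingale with
$W_0=1$, and
\[
 \Eo^x(W_{j+1}-W_j)^2\leq\frac{\Pi_j\,R\mu_j}{\Pi_{j+1}^2}
 =\frac{R}{\Pi_{j+1}}.
\]
By~(\ref{lln}) this is summable, so $W_j$ converges a.s.\ and in~$L^2$ to a
limit~$W$ of mean one. On $\{W>0\}$ we have $j^{-1}\ln Y_j\to Nh$, and
then~$S$ occurs: take for $(t_j,x_j)$ the time and place of the marked
generation number $\lf j/N\rf$. By the Cauchy--Schwarz inequality,
\begin{equation}
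\label{pi}
 \Po^x[S]\geq\frac{1}{\Eo^xW^2}
 \geq\pi(x):=\Big(1+R\sum_{j\geq 1}\Pi_j^{-1}\Big)^{-1}>0.
\end{equation}
The field~$\pi$ is stationary, and $\pi(x)$ depends only on the environment
in~$\U_x$.

\smallskip\noindent
{\bf Step 3: $S$ has probability one.}
By L\'evy's zero-one law, the conditional probability of~$S$ tends to~$\I_S$
along any filtration whose limit contains~$S$. It is therefore enough to find
such a filtration along which this conditional probability is bounded below by
a positive constant.

Let $d\geq 2$. Choose $w\in\Z^d\setminus\{0\}$ orthogonal to~$z$, and consider
the slabs $H_k=\{y:|y\cdot w|\leq k\}$. Let~$\sigma_k$ be the first time at
which some particle is outside~$H_k$. It is a.s.\ finite by Condition~UE, and
$\sigma_k\uparrow\infty$ because the jumps are bounded. Let~$\GG_k$ be
generated by the environment in~$H_k$ and by the process up to
time~$\sigma_k$. Take the lexicographically first site~$y\notin H_k$ occupied
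at time~$\sigma_k$, and put $x=y\pm(L_1+\rho)w$, with the sign of $y\cdot w$.
The tube~$\U_x$ is parallel to~$H_k$ and at distance at least~$\rho$ from it.
Up to time~$\sigma_k$ the process has used only the environment in~$H_k$. So,
by Condition~I, the conditional law of~$\pi(x)$ given~$\GG_k$ is the law
of~$\pi(0)$. Sending a descendant from~$y$ to~$x$, we get from~(\ref{ue})
and~(\ref{pi}) that
\[
 \PA[S\mid\GG_k]\geq\eps_0^{(L_1+\rho)\|w\|}\,\IE\pi(0)>0
 \qquad\text{for all }k.
\]

Let $d=1$, and choose $c'>0$ with $\IP[\pi(0)\geq c']>0$. By ergodicity, for
almost every~$\om$ there are negative sites $y^-_k\downarrow-\infty$ and
positive sites $y^+_k\uparrow\infty$ at which $\pi\geq c'$. The first particle
to leave the interval $(y^-_k,y^+_k)$ lands within distance~$L_0$ of one of
its endpoints. Hence, under~$\Po$, the conditional probability of~$S$ given
the process up to that time is at least $\eps_0^{L_0}c'$.
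\qed

It remains to spread the particles from the ray to nearby sites. Given
$t\leq n$ and $x,y\in\K_{L_0n}$, write $q=\Po[\eta^x_{n-t}(y)\geq 1]$.
Conditionally on the process up to time~$t$, the variable $\eta_n(y)$
dominates a binomial variable with parameters $\eta_t(x)$ and~$q$. By
Chernoff's bound, a binomial variable with mean at least~$n$ falls below half
its mean with probability at most $e^{-n/8}$. There are only polynomially many
triples $(t,x,y)$. So, a.s., for all large~$n$ and all these triples,
\begin{equation}
\label{spread}
 q\eta_t(x)\geq n\quad\Longrightarrow\quad\eta_n(y)\geq q\eta_t(x)/2.
\end{equation}

Fix a realization for which~(\ref{spread}) and Lemma~\ref{l_bridge} hold, as
well as Lemma~\ref{l_ray} for all rational $b$ and~$\eps$. Let
$y_n/n\to a\in B^o$; then $\beta(a)>0$ by~(\ref{Bo}). For $s\in(0,1)$ choose
rational $b\neq 0$ and $\eps>0$ such that
\[
 \|a-sb\|+\eps<1-s.
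\]
As $s\uparrow 1$, this forces $b\to a$ and $\eps\to 0$. In particular
$\eps<\beta(b)$ for~$s$ close to~$1$. Take the sequence from
Lemma~\ref{l_ray}, and put $(t,x)=(t_j,x_j)$ with $j=\lf sn\rf$. As
$n\to\infty$,
\[
 \frac{\|y_n-x\|}{n}\to\|a-sb\|,\qquad
 \frac{n-t}{n}\to 1-s\tau\in\big(\|a-sb\|,\,2(1-s)\big).
\]
For large~$n$, both~$x$ and~$y_n$ lie in~$\K_{L_0n}$, and
Lemma~\ref{l_bridge} gives $q\geq c\eps_0^{2(1-s)n}$ for the triple
$(t,x,y_n)$. Therefore
\[
 \liminf_{n\to\infty}n^{-1}\ln\big(q\eta_t(x)\big)
 \geq s(\beta(b)-\eps)+2(1-s)\ln\eps_0 .
\]
The right-hand side tends to $\beta(a)>0$ as $s\uparrow 1$. Once it is
positive, (\ref{spread}) shows that it is also a lower bound for
$\liminf n^{-1}\ln\eta_n(y_n)$. Letting $s\uparrow 1$, we conclude that
$\liminf n^{-1}\ln\eta_n(y_n)\geq\beta(a)$. This proves
Theorem~\ref{t_local}.
\qed

\subsection{Proof of Theorems~\ref{t_rec} and~\ref{t_total}}
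\label{s_last}

\noindent{\it Proof of Theorem~\ref{t_rec}: }
If $\beta(0)>0$, then $0\in B^o$, and Theorem~\ref{t_local} gives
$\eta_n(0)\to\infty$ a.s.

For $\beta(0)\leq 0$ we use the classical first-return argument for branching
Markov chains; compare~\cite{BP,GM}. Under~$\Po$, the particles that are ever
at the origin form a Galton--Watson tree, in which the parent of a particle is
its most recent ancestor at the origin. Let~$\nu_k$ be the mean number of
children of the root in this tree that are born by time~$k$. Counting the
members of the $j$th generation, and using Theorem~\ref{t_mean}, we get
\[
 \nu_k^{\,j}\leq\sum_{n\leq jk}M^n(0,0)\leq e^{o(j)}
 \qquad\text{as }j\to\infty.
\]
So $\nu_k\leq 1$ for all~$k$, and the offspring mean is at most one.

The root has at least two children with positive probability. Indeed, by
Condition~B and ergodicity there is a site~$x$ with $\omega_x(|v|\geq 2)>0$.
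With positive probability a line of descent follows a shortest path to~$x$ and
branches there, and two of the resulting lines both reach the origin. A
Galton--Watson tree with mean at most one and offspring number not identically
one is a.s.\ finite. Hence the origin is a.s.\ occupied only finitely often.
\qed

\noindent{\it Proof of Theorem~\ref{t_total}: }
We showed in Section~\ref{s_positive} that $\beta^*>0$.
Summing~(\ref{markov}) over~$x$ and using~(\ref{total_upper}) gives
$\limsup n^{-1}\ln\ZZ^0_n\leq\beta^*$ a.s. By Theorem~\ref{t_local},
$\liminf n^{-1}\ln\ZZ^0_n\geq\beta(a)$ a.s.\ for each $a\in B^o$, and
by~(\ref{Bo}) the supremum of these values is~$\beta^*$.
\qed

\begin{thebibliography}{99}

\bibitem{BGK} {\sc C.~Bartsch, N.~Gantert, M.~Kochler} (2009)
Survival and growth of a branching random walk in random environment.
arXiv:0906.4033.

\bibitem{BP} {\sc I.~Benjamini, Y.~Peres} (1994)
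Markov chains indexed by trees.
{\it Ann. Probab.} {\bf 22}, 219--243.

\bibitem{Big} {\sc J.D.~Biggins} (1977)
Chernoff's theorem in the branching random walk.
{\it J. Appl. Probab.} {\bf 14}, 630--636.

\bibitem{CP1} {\sc F.~Comets, S.~Popov} (2007)
On multidimensional branching random walks in random environment.
{\it Ann. Probab.} {\bf 35}, 68--114.

\bibitem{CP} {\sc F.~Comets, S.~Popov} (2007)
Shape and local growth for multidimensional branching random walks in random
environment. {\it ALEA} {\bf 3}, 273--299. Theorem numbers refer to
arXiv:0709.2926.

\bibitem{CY} {\sc F.~Comets, N.~Yoshida} (2009)
Branching random walks in space-time random environment: survival probability,
global and local growth rates. arXiv:0907.0509.

\bibitem{GM} {\sc N.~Gantert, S.~M\"uller} (2006)
The critical branching Markov chain is transient.
{\it Markov Process. Related Fields} {\bf 12}, 805--814.

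\bibitem{Kal} {\sc S.A.~Kalikow} (1981)
Generalized random walk in a random environment.
{\it Ann. Probab.} {\bf 9}, 753--768.

\bibitem{Kin} {\sc J.F.C.~Kingman} (1968)
The ergodic theory of subadditive stochastic processes.
{\it J. Roy. Statist. Soc. Ser. B} {\bf 30}, 499--510.

\bibitem{Mu} {\sc S.~M\"uller} (2007)
A criterion for transience of multidimensional branching random walk in random
environment. arXiv:0705.1874.

\bibitem{RS} {\sc F.~Rassoul-Agha, T.~Sepp\"al\"ainen} (2012)
Quenched point-to-point free energy for random walks in random potentials.
arXiv:1202.2584.

\bibitem{Sab} {\sc C.~Sabot} (2004)
Ballistic random walks in random environment at low disorder.
{\it Ann. Probab.} {\bf 32}, 2996--3023.

\bibitem{Var} {\sc S.R.S.~Varadhan} (2003)
Large deviations for random walks in a random environment.
{\it Comm. Pure Appl. Math.} {\bf 56}, 1222--1245.

\end{thebibliography}

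\end{document}
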